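# An elementary proof that moduli spaces of nilpotent displays are representable

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Bartling–Hoff theorem that deformations of a nilpotent display by quasi-isogenies form a formal scheme. We construct affine charts directly, using a grading and the formal inverse function theorem. The proof does not use $p$-divisible groups, truncated displays, crystals, Artin's criterion, or the projectivity of the Witt vector affine Grassmannian.

## 1. Introduction

Let $k$ be a perfect field of characteristic $p$, let $W=W(k)$, and let $\mathcal P_0$ be a nilpotent display over $k$. For a $W$-algebra $R$ in which $p$ is nilpotent, let $\mathcal M(R)$ be the set of isomorphism classes of pairs $(\mathcal P,\rho)$, where $\mathcal P$ is a display over $R$ and $\rho\colon\mathcal P_{R/p}\dashrightarrow\mathcal P_{0,R/p}$ is a quasi-isogeny.

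**Theorem** (Bartling–Hoff [BH]). *The functor $\mathcal M$ is representable by a formal scheme that is locally formally of finite type, ind-proper and formally smooth over $\operatorname{Spf}W$.*

Here ind-proper means that $\mathcal M$ is a filtered union of closed subschemes, each proper over some $W/p^j$.

### Previous proofs

I know of two.

1. Rapoport and Zink [RZ, Theorem 2.16] proved the analogous theorem for $p$-divisible groups with decent isocrystal. It transfers to displays through the equivalence of Zink and Lau [Z1, La1] between nilpotent displays and formal $p$-divisible groups. This is the route taken in [BP, Da].
2. Bartling and Hoff removed the decency hypothesis and avoided $p$-divisible groups. They represent bounded parts of $\mathcal M$ by Artin's criterion and then pass to the union. Their main difficulty is to prove that the bounded parts commute with filtered colimits.

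Related work of Lee and Madapusi in a prismatic setting is announced in [MY]. I have not seen it.

### What is new

The theorem is unchanged, and the proof is new. On perfect rings, $\mathcal M$ is a scheme $X$ of lattices. Write $R_{\rm pf}$ for the direct limit perfection of $R/p$. There are three steps.

- For every $R$, the fibres of $\mathcal M(R)\to X(R_{\rm pf})$ are, locally on $R$, formal discs.
- Choose invertible local coordinates on $X$. A point of $\mathcal M(R)$ then has coordinates in $R_{\rm pf}$. Adding lifts of these to $R$ to the moduli problem gives an explicit affine formal scheme. It is a torsor under a formal torus over an open part of $\mathcal M$.
- After division by a finite subgroup $\mu_q^n$, this torsor locally has a section cut out by $n$ equations. That section is the chart.

| Task | In [BH] | Here |
|---|---|---|
| Deformation theory | Relative displays and their truncations [Z1, LZ] | Lemma 1 |
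| Finite presentation | Closedness of the isogeny locus, truncation bounds, lifting of truncated isogenies | No separate argument |
| Representability | Artin's criterion, then a criterion for an ind-scheme to be a formal scheme | Explicit charts |
| Finiteness of $X$ | Quoted from [BS] and [Zh] | Proved in §5 |

Given the facts about $X$ that [BH] quote, §§3–4 are the whole proof. We prove those facts in §5, so that no difficulty is left in a citation. Besides the definitions and standard commutative algebra, we use only the following.

- Displays and their morphisms satisfy faithfully flat descent over rings in which $p$ is nilpotent [Z1, Theorem 37].
- The Dieudonné–Manin classification and the lemmas of Fitting and Lang for semilinear maps, recalled in §5.2.

No result of [BH] is used.

**Credits.** The family $x_t$ below is the usual versal deformation of a display. The operator $V-N$ of Lemma 1 is familiar from [Z1, LZ, BH], and Lemma 2 is a form of the torsion-freeness theorem of [BH]. Section 5.1 adapts the Grassmannian embedding of [RZ], in the spirit of Dieudonné theory over perfect rings (Berthelot and Gabber, see [La2]). Section 5.2 uses the lattice saturation argument of [RZ, Chapter 2] and [Z2].

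## 2. Matrices and lattices

Throughout, $R$ is a $W$-algebra in which $p$ is nilpotent. The kernel of $R\to R_{\rm pf}$ is the nilradical $\operatorname{Nil}R$.

**Witt vectors.** Write $\sigma$, $V$ and $[\,\cdot\,]$ for Frobenius, Verschiebung and Teichmüller lift, applied entrywise to matrices. Recall that
$$aV(b)=V(\sigma(a)b),\qquad [a]\cdot(b_0,b_1,\dots)=(ab_0,a^pb_1,\dots).$$
A Witt vector over $R$ is a unit if its zeroth component is. Congruence of Witt vectors modulo an ideal $J\subset R$ means congruence modulo $W(J)$.

Put $J_m=\{a\in R: a^{p^m}\in pR\}$. In characteristic $p$ we have $p^m=V^m\sigma^m$, so
$$\ker\bigl(W(R)\to W(R/p)[1/p]\bigr)=\bigcup_m W(J_m).\tag{1}$$
In particular, $W(R/p)[1/p]$ does not change when we divide $R$ by an ideal contained in some $J_m$, for example a nilpotent ideal.

**Displays.** Let $d$ be the dimension of $\mathcal P_0$ and $h=d+c$ its height. Zariski locally, a display of this type is given by a matrix $U\in\mathrm{GL}_h(W(R))$. We use blocks of sizes $d$ and $c$. A morphism $U\to U'$ is a matrix $g$ with $gU=U'\Phi(g)$, where
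$$g=\begin{pmatrix}\alpha&V\beta\\ \gamma&\delta\end{pmatrix},\qquad 
\Phi(g)=\begin{pmatrix}\sigma\alpha&\beta\\ p\,\sigma\gamma&\sigma\delta\end{pmatrix}.\tag{2}$$
After inverting $p$, we have $\Phi(g)=\mu\sigma(g)\mu^{-1}$ with $\mu=\operatorname{diag}(1_d,p1_c)$.

Let $Z$ be the image of $(U^{-1})_{22}$ under $W(R)\to R/p$. The display is *nilpotent* if, for some $e\geq1$,
$$Z^{(p^{e-1})}\cdots Z^{(p)}Z=0.\tag{3}$$
This can be tested at geometric points: if the product with $c$ factors has nilpotent entries, then a Frobenius twist of it vanishes, and so does a longer product. At geometric points, nilpotence and type are isogeny invariants. Hence every display occurring in $\mathcal M$ is nilpotent of type $(d,c)$.

**Framed points.** Fix a matrix $U_0$ for $\mathcal P_0$. Locally, a point of $\mathcal M(R)$ is given by a pair
$$(U,\rho)\in \mathrm{GL}_h(W(R))\times\mathrm{GL}_h(W(R/p)[1/p]),\qquad \rho U=U_0\Phi(\rho).$$
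We call such a pair a *framed point*. Two pairs give the same point exactly when they differ by a change of frame
$$(U,\rho)\mapsto(gU\Phi(g)^{-1},\rho g^{-1}),$$
with $g$ invertible of the shape (2). Lifting $g$ and using (1) gives the following fact.

> **(L)** If framed points $(U,\rho)$ and $(U',\rho')$ agree in $\mathcal M(R/J)$, where $J\subset J_m$, then after changing the second frame we have $\rho'=\rho$ and $U'\equiv U \bmod J$.

**Perfect rings.** Let $R$ be perfect. A *lattice* in a finite free $W(R)[1/p]$-module is a finite projective $W(R)$-submodule that spans it. An element $p^{-r}w$, with $w\in W(R)$, is integral exactly when the first $r$ components of $w$ vanish. So inclusion of lattices is a closed condition on $\operatorname{Spec}R$ and can be tested at points. For the same reason, the valuation of a unit of $W(R)[1/p]$ is locally constant.

Equip $E_R=W(R)[1/p]^h$ with $F=U_0\mu\sigma$ and $V=pF^{-1}$. The map $(U,\rho)\mapsto\rho W(R)^h$ identifies $\mathcal M(R)$ with
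$$X(R)=\{\text{lattices }M\subset E_R\text{ stable under }F\text{ and }V\}.$$
Indeed, $M/VM$ is a finitely presented $R$-module of constant rank $d$, hence projective since $R$ is reduced. So $M$ locally has a basis $\rho$ with $VM=\rho\, p\mu^{-1}W(R)^h$, and these bases are exactly the frames.

Let $X_r\subset X$ be the closed subfunctor defined by $p^rW(R)^h\subset M\subset p^{-r}W(R)^h$. Then $X=\bigcup_r X_r$. We prove the following known result in §5.

**Proposition P.**

(a) *Each $X_r$ is the perfection of a projective $k$-scheme.*

(b) *For each $r$ there are an integer $r'$ and an open subfunctor $O_r\subset X$ with $X_r\subset O_r\subset X_{r'}$.*

*Consequently $X$ is a scheme, locally the perfection of a $k$-scheme of finite type.*

## 3. The fibres of $\mathcal M(R)\to X(R_{\rm pf})$

Call an ideal $J\subset R$ *small* if $pa=a^p=0$ for all $a\in J$. It need not be nilpotent.

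For such $J$ and $a\in J$, the formula for multiplication by $[a]$ gives $p[a]=0$. Hence $pW(J)=0$. Since $\sigma([a]+Vb)=[a^p]+pb$, we also have $\sigma W(J)=0$. It follows that $VW(R)\cdot W(J)=0$, so $W(R)$ acts on $W(J)$ through $R/p$. If moreover $J^2=0$, then $W(J)^2=0$ and addition in $W(J)$ is componentwise.

Let $U,U'$ be display matrices, with $U$ satisfying (3). Put
$$\Lambda=W(J)^{d\times c},\qquad N\colon\Lambda\to\Lambda,\quad N\beta=U'_{11}\,\beta\,(U^{-1})_{22}.$$

**Lemma 1.** *Let $J$ be small.*

(a) *If $J^2=0$, then $(s,\beta)\mapsto[s]+(V-N)\beta$ is a bijection $J^{d\times c}\times\Lambda\to\Lambda$.*

(b) *The image of $V-N$ contains $V^e\Lambda$.*

(c) *The map $V-N$ is injective.*

*Proof.* Define $N_i$ by applying $\sigma^i$ to the two matrices that define $N$. Then $N_iV=VN_{i+1}$, and (3) gives $N_0\cdots N_{e-1}=0=N_1\cdots N_e$.

(a) The shift $S([s]+V\beta)=\beta$ is additive and satisfies $SN_i=N_{i+1}S$. Thus $(NS)^e=N_0\cdots N_{e-1}S^e=0$. So $1-NS$ is bijective, which is the assertion.

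(b) Modulo the image of $V-N$, we have $V^i\gamma\equiv NV^{i-1}\gamma=V^{i-1}N_{i-1}\gamma$ for $i\geq1$. Hence $V^e\gamma\equiv N_0\cdots N_{e-1}\gamma=0$.

(c) Suppose $V\beta=N\beta$. If $\beta=V^e\gamma$, then $V\gamma=N_e\gamma$, so $\beta=N_1\cdots N_e\gamma=0$.

In general, the first $e$ components of the entries of $\beta$ generate a nilpotent ideal $\mathfrak b\subset J$. The case just treated, applied over $R/\mathfrak b$, gives $\beta\equiv0\bmod\mathfrak b$. Applying (a) successively to the ideals $\mathfrak b^i/\mathfrak b^{i+1}$ gives $\beta=0$. ∎

**Lemma 2.** *A morphism $g\colon U\to U'$ of nilpotent displays that vanishes in $W(R/p)[1/p]$ is zero.*

*Proof.* By (1), $g\equiv0\bmod J_m$ for some $m$. The chain
$$J_m\supset\dots\supset J_0=pR\supset p^2R\supset\dots\supset0$$
has small successive quotients. So we may assume that $g\equiv0$ modulo a small ideal. Then
$$g=U'\begin{pmatrix}0&\beta\\0&0\end{pmatrix}U^{-1}.$$
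The upper right block reads $V\beta=N\beta$. Thus $\beta=0$ and $g=0$. ∎

In particular, pairs $(\mathcal P,\rho)$ have no nontrivial automorphisms. Displays and their morphisms descend, and so do quasi-isogenies because localization is exact. Therefore **$\mathcal M$ is an fpqc sheaf.**

The same computation describes isomorphisms. Suppose $U'\equiv U$ modulo a small ideal $J$. The isomorphisms $g\colon U\to U'$ with $g\equiv1\bmod J$ are exactly the matrices
$$g=U'\begin{pmatrix}1&\beta\\0&1\end{pmatrix}U^{-1},\qquad\text{where }\beta\in\Lambda\text{ and }(V-N)\beta=(U'U^{-1})_{12}.\tag{4}$$

For a framed point $x=(U,\rho)$ and $t\in(\operatorname{Nil}R)^{d\times c}$, put
$$x_t=\left(\begin{pmatrix}1&[t]\\0&1\end{pmatrix}U,\ \rho\right).$$
By (1), this is again a framed point.

**Proposition 3.** *Let $x\in\mathcal M(R)$ be framed. Then $t\mapsto x_t$ is a bijection from $(\operatorname{Nil}R)^{d\times c}$ onto the set of $y\in\mathcal M(R)$ that have the same image as $x$ in $X(R_{\rm pf})$.*

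*Proof.* **Step 1.** Suppose that $y$ is framed and agrees with $x$ modulo a nilpotent ideal $\mathfrak b$ containing $p$. We show that $y=x_t$ for exactly one $t\in\mathfrak b^{d\times c}$.

First suppose that they agree modulo an ideal $J$ with $J^2=pJ=0$. By (L), write $x=(U,\rho)$ and $y=(U',\rho)$ with $U'\equiv U\bmod J$. For $s\in J^{d\times c}$, any isomorphism of pairs $x_s\to y$ is $\equiv1\bmod J$, by Lemma 2 over $R/J$. By (4) and $W(J)^2=0$, such an isomorphism exists if and only if
$$[s]+(V-N)\beta=(U'U^{-1})_{12}$$
has a solution $\beta\in\Lambda$. By Lemma 1(a), this holds for exactly one $s$.

Now induct on $i$, working over $R/\mathfrak b^{i+1}$ with $J=\mathfrak b^i/\mathfrak b^{i+1}$. If $t$ has entries in $\mathfrak b$ and $s$ has entries in $J$, then $[t+s]=[t]+[s]$ because $\mathfrak bJ=0$. So $x_{t+s}=(x_t)_s$. The previous paragraph shows that the solution modulo $\mathfrak b^i$ lifts uniquely.

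Finitely many nilpotent elements generate a nilpotent ideal. So Step 1 also shows that $t\mapsto x_t$ is injective over every $R$.

**Step 2.** Let $y$ have the same image as $x$ in $X(R_{\rm pf})$. By injectivity and the sheaf property, a solution $t$ over a faithfully flat extension descends to $R$. So we may assume that $y=(U',\rho')$ is framed. After adjoining compatible $p$-power roots of all elements of $R$, we may also assume that Frobenius is surjective on $R/p$.

Consider an element $p^{-r}w$ of $W(R/p)[1/p]$ that becomes integral over $R_{\rm pf}$. The first $r$ components of $w$ are nilpotent, so by (1) we may replace them by zero. Since $V^rW(R/p)=p^rW(R/p)$, the element comes from $W(R)$.

Apply this to the entries of $\rho'^{-1}\rho$, and to $p^{-1}$ times its upper right block. We find that $\rho'^{-1}\rho$ comes from a matrix of the shape (2). This matrix is invertible, because it is invertible over $R_{\rm pf}$. After changing the frame of $y$ we therefore have $\rho'=\rho$.

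Both $U$ and $U'$ now map to $\rho^{-1}U_0\Phi(\rho)$. By (1), $x$ and $y$ agree modulo some $J_m$.

**Step 3.** Suppose that $x$ and $y$ agree modulo $J_{i+1}+\mathfrak b$, with $\mathfrak b$ nilpotent. Work over $R/(J_i+\mathfrak b)$, where the image $J$ of $J_{i+1}$ is small, and apply (L).

Enlarge $\mathfrak b$ by lifts of the first $e$ components of the entries of $(U'U^{-1})_{12}$. The ideal $\mathfrak b$ stays nilpotent, and now $(U'U^{-1})_{12}\in V^e\Lambda$. By Lemma 1(b), equation (4) is solvable. The resulting isomorphism respects $\rho$ by (1). So $x$ and $y$ agree modulo $J_i+\mathfrak b$.

By descending induction on $i$, they agree modulo a nilpotent ideal containing $p$. Step 1 finishes the proof. ∎

**Lemma 4.** *Let $(S,\mathfrak m)$ be a Noetherian local $k$-algebra. Two framed points over $S$ that agree modulo every $\mathfrak m^i$ agree over $S_{\rm pf}$.*

*Proof.* Call them $(U,\rho)$ and $(U',\rho')$. Choose $r$ such that $p^r\rho'^{-1}\rho$ comes from a morphism $g\colon U\to U'$. Over $S/\mathfrak m^i$, the matrix $\rho'^{-1}\rho$ comes from an isomorphism $f_i$, and Lemma 2 gives $g=p^rf_i$.

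So the first $r$ components of the entries of $g$ lie in $\bigcap_i\mathfrak m^i=0$. Hence $\rho'^{-1}\rho$ is integral over $S_{\rm pf}$. By symmetry so is its inverse, and the two lattices coincide. ∎

## 4. Proof of the theorem

An open subset $X'\subset X$ defines an open subfunctor $\mathcal M_{X'}\subset\mathcal M$, consisting of the points whose image in $X(R_{\rm pf})$ lies in $X'$. The scheme $X$ is Jacobson. So for representability it suffices to fix a closed point $z\in X$ and represent $\mathcal M_{X'}$ for some neighbourhood $X'$ of $z$.

### 4.1. A family of finite type

Choose an affine neighbourhood $X'=\operatorname{Spec}A$ on which the universal lattice has a frame $(U,\rho)$, and on which $\det\rho=p^\nu\varepsilon$ with $\varepsilon\in W(A)^\times$. We may take $A$ to be the perfection of a finitely generated $k$-subalgebra $A_0$.

Choose $r$ such that $p^r\rho$ and $p^r\rho^{-1}$ are integral. In each entry of $p^r\rho$, keep the first $2r+1$ components and replace the others by zero. This multiplies $\rho$ on the right by a matrix in $1+pW(A)^{h\times h}$, so it is a change of frame. After enlarging $A_0$, we may therefore assume that $\rho$ has entries in $W(A_0)[1/p]$.

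Since $p^j=V^j\sigma^j$, we have
$$W(A)\cap W(A_0)[1/p]=\bigcup_jW(A_0^{1/p^j}).$$
Apply this first to $\varepsilon$, which shows that $\rho$ is invertible over $W(A_0)[1/p]$. Then apply it to $U=\rho^{-1}U_0\Phi(\rho)$. After replacing $A_0$ by some $A_0^{1/p^j}$, the pair $(U,\rho)$ is a framed point over $A_0$.

Choose generators $T_1,\dots,T_n$ of $A_0$. By adding $1$ to those that vanish at $z$ and then localizing, we may write
$$A_0=W[T_1^{\pm1},\dots,T_n^{\pm1}]/I_0.$$
Lift all Witt components of the entries of $U$ to $W[T^{\pm1}]$, obtaining a matrix $\widetilde U$. Suppose that evaluation at $a\in(R^\times)^n$ sends $I_0$ into $\operatorname{Nil}R$. Then $I_0R$ is nilpotent, and by (1) we obtain a framed point
$$\xi(a)=(\widetilde U(a),\rho)\in\mathcal M_{X'}(R),$$
functorially in $R$.

### 4.2. Explicit covers

A point $x\in\mathcal M_{X'}(R)$ gives a map $A\to R_{\rm pf}$. This map is determined by the image $T(x)$ of $T=(T_1,\dots,T_n)$. For a power $q$ of $p$, define an fppf sheaf by
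$$\mathcal Y_q(R)=\{(x,b)\in\mathcal M_{X'}(R)\times(R^\times)^n:\ b\text{ maps to }T(x)^q\text{ in }R_{\rm pf}\}.$$
Since $q$-th roots in $R_{\rm pf}$ are unique, the map $\mathcal Y_1\to\mathcal Y_q$ given by $(x,a)\mapsto(x,a^q)$ is a $\mu_q^n$-torsor.

Any given $x$ lifts to $\mathcal Y_q(R)$ for large $q$. It therefore lifts fppf locally to $\mathcal Y_1$. So every map $\mathcal Y_q\to\mathcal M_{X'}$ is a surjection of fppf sheaves.

Let $C$ be the completion of $W[T^{\pm1},t]$ along $I=(I_0,t)$, where $t$ is a $d\times c$ matrix of variables. We also write $I$ for $IC$, so $C/I=A_0$.

If $(x,a)\in\mathcal Y_1(R)$, then $\xi(a)$ is defined and has the same image as $x$ in $X(R_{\rm pf})$. Proposition 3 therefore says that
$$\operatorname{Spf}C\longrightarrow\mathcal Y_1,\qquad(a,t)\longmapsto(\xi(a)_t,\,a)$$
is an isomorphism.

The action of $\mu_q^n$ on $\operatorname{Spf}C$ amounts to a grading of $C$ by $(\mathbb Z/q)^n$. The degree of the unit $T_j$ is the $j$-th basis vector. Let $C_q$ be the part of degree zero, and put $I_q=I\cap C_q$. Then
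$$C=\bigoplus_{0\le\alpha_j<q}T^\alpha C_q.\tag{5}$$

If $f=\sum f_\alpha$ is the homogeneous decomposition of an element of $C$, then $f^q\equiv\sum f_\alpha^q\bmod p$, and the right side has degree zero. Since $p\in I_q$, this has two consequences:

- $I_qC$ is an ideal of definition of $C$.
- $A_0^q\subset C_q/I_q\subset A_0$, so $C_q/I_q$ is finitely generated over $k$.

By (5), $C_q$ is Noetherian and $I_q$-adically complete, and $\operatorname{Spf}C\to\operatorname{Spf}C_q$ is a $\mu_q^n$-torsor. Comparing the two quotients gives
$$\mathcal Y_q=\operatorname{Spf}C_q,\qquad b_j=T_j^q.$$

### 4.3. The choice of $q$

Let $\kappa$ be the residue field of $z$, a finite separable extension of $k$. Let $\widehat C_q$ and $\widehat A$ be the completions at $z$ of $C_q/p$ and $A_0$.

By Proposition 3, the lifts of $z$ to an Artinian local $\kappa$-algebra with residue field $\kappa$ are the points $z_\tau$, for a unique matrix $\tau$ with entries in the maximal ideal. The definition of $\mathcal Y_q$ therefore gives
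$$\widehat C_q=\kappa[[\tau,\ b-b(z)]],\tag{6}$$
with the same $\tau$ for all $q$. Let $D\subset\widehat A$ be the image of $\kappa[[\tau]]$.

**Claim.** *For large $q$, all $T_j^q$ lie in $D$.*

*Proof.* Put $S=(\widehat A\,\widehat\otimes_\kappa\widehat A)/(\tau\otimes1-1\otimes\tau)$. Modulo each power of the maximal ideal, both pullbacks of $(U,\rho)$ to $S$ equal $z_\tau$. By Lemma 4 they agree over $S_{\rm pf}$. So the elements $T_j\otimes1-1\otimes T_j$ are nilpotent in $S$.

Dividing by the maximal ideal of the second factor shows that the $T_j-T_j(z)$ are nilpotent in $\widehat A/(\tau)$. They generate the maximal ideal of $\widehat A$. Hence $\widehat A=D[T]$ is finite over $D$, and $S=\widehat A\otimes_D\widehat A$. The multiplication map $S\to\widehat A$ has nilpotent kernel, so the extension $D\subset\widehat A$ is radicial.

It is standard that $\widehat A^{\,q}\subset D$ for large $q$ in this situation. We recall the argument. The supports of the decreasing finite $D$-modules $D[\widehat A^{\,q}]/D$ stabilize. Suppose the stable support is nonempty, and localize at one of its generic points. For large $q$, the ring $D'=D[\widehat A^{\,q}]$ is then local, its residue field extension is purely inseparable, and $D'/D$ has finite length. So $D$ contains a power of $\mathfrak m_{D'}$. Every element of $D'$ has a $p$-power power in $D+\mathfrak m_{D'}$, hence a further one in $D$. Applied to finitely many generators, this contradicts stability. ∎

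Fix such a $q$, and write $T_j^q=\varphi_j(\tau)$ in $\widehat A$. The map $C_q/I_q\to A_0$ is finite, injective, and bijective on spectra. It therefore stays injective after completion at $z$. Thus
$$b_j-\varphi_j(\tau)\in I_q\widehat C_q\qquad(1\le j\le n).\tag{7}$$

### 4.4. The chart

The group $(1+\operatorname{Nil}R)^n$ acts freely on $\mathcal Y_q(R)$ by multiplying $b$. Its orbits are the nonempty fibres of $\mathcal Y_q(R)\to\mathcal M_{X'}(R)$. For $f\in C_q$, expand this action in $C_q[[u_1,\dots,u_n]]$:
$$f((1+u)y)=f(y)+\sum_j(\partial_jf)(y)\,u_j+\cdots.$$
In the coordinates (6), $\partial_j=b_j\,\partial/\partial b_j$.

For $f\in I_q$ and $g\in\widehat C_q$, we have $\partial_j(gf)(z)=g(z)\,\partial_jf(z)$. So (7) shows that the vectors $(\partial_jf(z))_j$, for $f\in I_q$, span $\kappa^n$. Choose $f_1,\dots,f_n\in I_q$ such that $\Delta=\det(\partial_jf_i)$ does not vanish at $z$.

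Let $X''\subset X'$ be the open set where the image of $\Delta$ in $A$ is invertible. Using the $I_q$-adic completion, put
$$B=C_q[1/\Delta]^\wedge/(f_1,\dots,f_n).$$

A point $y\in\mathcal Y_q(R)$ lies over $\mathcal M_{X''}$ exactly when $\Delta(y)$ is a unit. In that case the formal inverse function theorem shows that
$$u\longmapsto\bigl(f_i((1+u)y)-f_i(y)\bigr)_i$$
is a bijection of $(\operatorname{Nil}R)^n$. The $f_i(y)$ are nilpotent, because $f_i\in I_q$. So the orbit of $y$ contains exactly one common zero of the $f_i$.

Hence $\operatorname{Spf}B\to\mathcal M_{X''}$ is injective, and by §4.2 it is fppf locally surjective. Both sides are sheaves, so
$$\mathcal M_{X''}\cong\operatorname{Spf}B.$$
The ring $B$ is Noetherian and adic, and $B/I_qB$ is finitely generated over $k$. Thus $\mathcal M$ is a formal scheme, locally formally of finite type over $\operatorname{Spf}W$.

### 4.5. Formal smoothness and ind-properness

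For formal smoothness it suffices to lift along $R\to R/J$ with $J^2=pJ=0$. Then $W(J)^2=0$, so the projective modules and the isomorphism defining a display lift. The quasi-isogeny lifts by (1).

The scheme $X$ is the perfection of $\mathcal M_{\rm red}$. Let $Z_r\subset\mathcal M_{\rm red}$ be the reduced closed subscheme with perfection $X_r$. It is quasi-compact, hence of finite type. Separatedness and universal closedness are unaffected by perfection, so $Z_r$ is proper by Proposition P(a).

The infinitesimal neighbourhoods of $Z_r$ in $\mathcal M$ are therefore proper over quotients $W/p^j$. Every map $\operatorname{Spec}R\to\mathcal M$ has image in some $Z_r$. It factors through one of these neighbourhoods, because the ideal of $Z_r$ is locally finitely generated. So $\mathcal M$ is ind-proper. ∎

## 5. Proof of Proposition P

In this section $R$ is a perfect $k$-algebra and $K\supset k$ is a perfect field. The *length at a point* of a $W(R)$-module is its length after tensoring with the Witt ring of the residue field.

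### 5.1. Projectivity

**Lemma 5.** *Let $P'$ be a finitely generated submodule of a finite free $W(R)$-module $P$. The set of points where $P/P'$ has length at least $\ell$ is closed. If the length equals $\ell<\infty$ at every point, then $P'$ is a lattice in $P[1/p]$.*

*Proof.* Write $P'$ as the column span of a matrix. The length at a point is the least valuation of a minor of size $\operatorname{rank}P$. This gives the first assertion.

If the length is always $\ell$, these minors are $p^\ell\varepsilon_\nu$, where the $\varepsilon_\nu$ generate the unit ideal of $W(R)$. The ring $W(R)[1/\varepsilon_\nu]$ is $p$-torsion free. Over it, Cramer's rule shows that the columns of the $\nu$-th minor form a basis of $P'$. They span $P$ after inverting $p$. ∎

Fix $n\ge1$. Consider a $W(K)$-module $Q$ of finite length with a $\sigma$-linear map $F$ and a $\sigma^{-1}$-linear map $V$, such that $FV=VF=p$ and $V^n=0$. Define an affine group scheme $H(Q)$ over $K$ by
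$$H(Q)(S)=\{W(K)\text{-linear }\lambda\colon Q\to W_n(S):\ \lambda F=\sigma\lambda,\ \lambda V=V\lambda\}.$$
We need only its degree, which is classical [De, Chapter III].

**Lemma 6.** *If $L\in X(K)$ and $Q$ is a quotient of $L/V^nL$, then $H(Q)$ is finite of degree $p^{\operatorname{length}Q}$.*

*Proof.* First consider any module with $VQ=0$, of dimension $\ell$. A map $\lambda$ sends a basis to elements $V^{n-1}[x_i]$, subject to $\ell$ equations of the form $x_i^p=(\text{linear form in }x)$. So the degree is $p^\ell$.

The functor $H$ is left exact. Filtering by the $V^iQ$ therefore gives $\deg H(Q)\le p^{\operatorname{length}Q}$ for all $Q$. Left exactness also shows that equality for one module forces equality for its quotients.

It remains to treat $Q=L/V^nL$, which has length $nd$. Lift a basis of $L/VL$ to $e_1,\dots,e_d$, and write $Fe_i=\sum_{j,l} c_{ijl}V^le_j$ in $Q$. Together with $V^n=0$, these relations present $Q$. Indeed, the module they present has dimension at most $d$ modulo $V$, hence length at most $nd$.

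So $H(Q)\subset W_n^d$ is defined by $\sigma x_i=\sum c_{ijl}V^lx_j$. The $\nu$-th Witt components of these equations read
$$x_{i,\nu}^p=(\text{linear form in the }x_{j,\nu})+(\text{polynomial in earlier components}).$$
This is a tower of $n$ free extensions of rank $p^d$. ∎

*Proof of Proposition P(a).* Put $L=p^{-r}W^h$ and $L_R=L\otimes_WW(R)$. Let $X_{L,s}\subset X$ classify the $M\subset L_R$ of colength $s$ at every point. Then $X_r$ is closed in a finite disjoint union of the $X_{L,s}$, so it suffices to treat one $X_{L,s}$.

Fix $n>s$. Since $\mathcal P_0$ is nilpotent, $V$ is topologically nilpotent. So every $M\in X_{L,s}(K)$ contains $V^nL_K$.

Write $H(L/V^nL)=\operatorname{Spec}\mathcal O$. Let $\mathrm{Hilb}$ be the scheme of locally free quotient algebras of $\mathcal O$ of rank $p^s$. It is closed in a Grassmannian. For any quotient algebra $S$ of $\mathcal O\otimes_kR$, the universal $\lambda$ induces a $W(R)$-linear map
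$$\lambda_S\colon L_R\to W_n(S)$$
compatible with $F$ and $V$. Put $M(S)=\ker\lambda_S$.

Conversely, for $M\in X_{L,s}(R)$, let $S(M)$ be the quotient of $\mathcal O\otimes_kR$ by the Witt components of the images under $\lambda$ of generators of $M$. This construction commutes with base change, and over a field $\operatorname{Spec}S(M)=H(L_K/M)$. By Lemma 6, the finitely presented $R$-module $S(M)$ has constant rank $p^s$. Since $R$ is reduced, $S(M)\in\mathrm{Hilb}(R)$.

*Over a field.* Let $S\in\mathrm{Hilb}(K)$. Then $\operatorname{Spec}S\subset H(L_K/M(S))$. By Lemma 6, $M(S)$ has colength at least $s$, and in case of equality $S=S(M(S))$. For $M\in X_{L,s}(K)$, the inclusion $M\subset M(S(M))$ is therefore an equality.

Since $W_n(S)$ has length $np^s$, this identifies $X_{L,s}(K)$ with the set of $S$ such that
$$\operatorname{length}\operatorname{coker}\lambda_S\geq np^s-s.\tag{8}$$
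Moreover, strict inequality never occurs.

*Over a perfect ring.* Let $S\in\mathrm{Hilb}(R)$. The graded pieces of the $V$-filtration on $W_n(S)$ are Frobenius twists of $S$. As $R$ is perfect, they are finite projective $R$-modules whose formation commutes with perfect base change. So $W_n(S)$ is finitely presented over $W(R)$, and its formation also commutes with perfect base change. By Lemma 5, condition (8) defines a closed subset $Y\subset\mathrm{Hilb}$. Give it the reduced structure.

Let $S\in Y(R)$, and choose a surjection $P\to W_n(S)$ with $P$ finite free. Let $P'$ be the kernel of $L_R\oplus P\to W_n(S)$, and let $P''$ be the image of $P'$ in $P$. The corresponding quotients are $W_n(S)$ and $\operatorname{coker}\lambda_S$, and both have constant length. By Lemma 5, $P'$ and $P''$ are lattices. Hence the sequence
$$0\to M(S)\to P'\to P''\to0$$
splits. Lattices remain lattices after perfect base change, so $M(S)$ is a lattice whose formation commutes with such base change. In particular $M(S)\in X_{L,s}(R)$.

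The two constructions are mutually inverse at points, hence over the reduced ring $R$. So $X_{L,s}$ is the perfection of the projective scheme $Y$. ∎

### 5.2. Local finiteness

Now let $K\supset\bar k$ be algebraically closed. By Dieudonné–Manin, there are an integer $m\geq1$ and a basis of $E_{\bar k}$ with
$$F^me_i=p^{a_i}e_i,\qquad a_i\in\{0,\dots,m\}.$$
Call a lattice in $E_K$ *special* if it has a basis of this kind.

Comparing coefficients shows that every solution of $F^mv=p^av$ in $E_K$ lies in the $\mathbb Q_{p^m}$-span of the $e_i$. So special lattices come from $\mathbb Z_{p^m}$-lattices in this span. In particular they are defined over $\bar k$.

Let $\operatorname{dist}(M,M')$ be the least $j\geq0$ with $p^jM\subset M'\subset p^{-j}M$. Since $\mathbb Z_{p^m}$ has finite residue field, only finitely many special lattices lie within a given distance of $W(K)^h$.

**Lemma 7.** *Every $M\in X(K)$ is within distance $mh$ of a special lattice.*

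*Proof.* We prove the following by induction on $a$. Let $\phi$ be a $\sigma^m$-linear automorphism of a space of dimension at most $h$, admitting a basis with $\phi e_i=p^{a_i}e_i$ and $a_i\in\{0,\dots,a\}$. Then for every $\phi$-stable lattice $M$ there is a lattice $M'$ with such a basis and with $M\subset M'\subset p^{-ah}M$.

By Fitting's lemma, $M=M_0\oplus M_1$, with $\phi$ bijective on $M_0$ and topologically nilpotent on $M_1$. By Lang's lemma, $M_0$ has a basis fixed by $\phi$. The space $M_1[1/p]$ is spanned by the $e_i$ with $a_i\ge1$. This settles the case $a=0$.

For $a>0$, put $\psi=\phi/p$ on $M_1[1/p]$. Its exponents lie in $\{0,\dots,a-1\}$. So $M_2=\sum_{i\ge0}\psi^iM_1$ is a $\psi$-stable lattice. The images of the partial sums in $M_2/pM_2$ increase strictly until they fill this space. By Nakayama's lemma,
$$M_2=\sum_{i=0}^{h}\psi^iM_1\subset p^{-h}M_1.$$
Apply the induction hypothesis to $(M_2,\psi)$ and add $M_0$. ∎

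*Proof of Proposition P(b).* Call a geometric point of $X$ *far* if it is within distance $mh$ of a special lattice $M'$ with $\operatorname{dist}(M',W(K)^h)>r+mh$.

On a given $X_j\otimes_k\bar k$, only finitely many $M'$ can occur, and each imposes a closed condition. The projection to $X_j$ is closed. So the far points form a closed subset of every $X_j$, and their complement defines an open subfunctor $O_r\subset X$.

The triangle inequality gives $X_r\subset O_r$. Lemma 7 gives $O_r\subset X_{r+2mh}$. ∎
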